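\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title[Operators of arbitrary degree with invariant subspaces]
{Differential operators of arbitrary degree of non-linearity and their
invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the autonomous differential operators of any degree of
non-linearity, in any number of variables, that have a given order and
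deficiency relative to the polynomial space $\cP_n$. This extends the
structure theorem of G\'omez-Ullate, Kamran and Milson for quadratic
operators in one variable. We then replace $\cP_n$ by an arbitrary
finite-dimensional space of analytic functions of one variable. We bound
the number of independent operators of each order and degree that preserve
it, and show that only the spaces equivalent to $\cP_n$ attain the bound.
Finally, we prove that an invariant subspace of maximal dimension $2r+1$ of
a non-linear operator of order $r$ consists, after a change of variables,
of algebraic functions. For every $r\ge2$ this fails in dimension $2r$.
\end{abstract}
\maketitle

\section{Introduction}

When a differential operator $T$ maps a finite-dimensional space of
functions $W$ into itself, the equation $u_t=T[u]$ restricts to a system of
ordinary differential equations on $W$. Many explicit solutions of
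diffusion and thin film equations arise in this way \cite{Ga,GS,Sv4}.
Operators of order $\dim W-1$ preserving $W$ always exist in abundance
\cite{KMO}, so the problem is to understand those of lower order. For the
space $\cP_n$ of polynomials of degree at most $n$, G\'omez-Ullate, Kamran
and Milson \cite{GKM} organized this problem around the \emph{deficiency}
of an operator, the largest $m$ such that $T\cP_n\subset\cP_{n-m}$. Their
main theorem gives a basis of the quadratic autonomous operators in one
variable that is adapted both to order and to deficiency. Operators
preserving polynomial spaces are also studied in \cite{Sv3} and
\cite[Ch.~2]{GS}. This work leads to three questions.

\begin{enumerate}
\item What happens for autonomous operators of higher degree of
non-linearity, or in several variables? The first case is explicitly
deferred in \cite{GKM}. Theorem~1 of that paper computes the deficiency of
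a given operator in one variable, but by means of generators of order $n$,
which do not keep track of the order.

\item What can be said when $W$ is not $\cP_n$? For linear operators and
spaces spanned by polynomials this is the generalized Bochner problem,
which Post and Turbiner \cite{PT} solved for spaces spanned by monomials.

\item Svirshchevskii \cite{Sv1} proved that an invariant subspace of a
non-linear ordinary differential operator of order $r$ has dimension at
most $2r+1$. Which spaces reach this value? In \cite{Sv2} he showed that
for $r=1,2$ the operator must be quadratic, and he described the operators
of first order and those of second order with constant coefficients.
\end{enumerate}

We answer the first question for all degrees and any number of variables.
For the second, let $W$ be a space of analytic functions of one variable
with $\dim W=n+1$, and let $1\le r<n$. We prove that a homogeneous operator
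of degree $\ell\ge1$ and order at most $r$ can preserve $W$ only if
$\ell(n-r)\le n$, that these operators then form a space of dimension at
most
\[
\binom{r+\ell}{\ell}\bigl(n+1-\ell(n-r)\bigr),
\]
and that equality characterizes $\cP_n$ up to a change of variables. For
the third, we prove that in the extremal case $\ell(n-r)=n$, $\ell\ge2$,
the existence of a single operator forces $W$ to define an algebraic curve.
The order and the coefficients are arbitrary, and $\ell=2$ is the case of
dimension $2r+1$. We classify the extremal pairs $(W,T)$ of least total
order, which include the thin film type, but we do not classify all of
them.

Section 2 expresses the deficiency as an order of vanishing of a symbol.
Sections 3 and 4 derive the structure theorems for autonomous operators in
one and in several variables. Section 5 treats general subspaces and
Section 6 the extremal ones. Section 7 gives the consequences for evolution
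equations, with examples showing that the hypotheses are needed. Some cubic
operators are tabulated in Appendix A.

\section{Symbols and deficiency}

Let $x\in\R^N$, let $\cP_n$ be the space of polynomials in $x$ of total
degree at most $n$, and write $u_J$ for the derivative of $u$ with
multi-index $J$. For $\ell\ge1$ put
\[
\cA_{\ell,w}=\operatorname{span}\Bigl\{u_{J_1}\cdots u_{J_\ell}\ \Big|\
|J_i|\le n,\ \sum_i|J_i|=w\Bigr\}.
\]
We call $\ell$ the \emph{degree} and $w$ the \emph{total order}. Rescaling
$u$ and $x$ shows that an autonomous polynomial operator maps $\cP_n$ into
$\cP_{n-m}$ if and only if each of its components in the spaces
$\cA_{\ell,w}$ does. It is therefore enough to study these spaces.

Each monomial of $\cA_{\ell,w}$ maps $\cP_n$ into $\cP_{\ell n-w}$, and
$k=w-(\ell-1)n$ is the \emph{monomial deficiency} of \cite{GKM}. If
$T\in\cA_{\ell,w}$ has deficiency $m$, we call
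\[
e(T)=m-k\ge0
\]
its \emph{excess}, and we put $e(0)=\infty$. The excess counts the degrees
lost by cancellation. The operator preserves $\cP_n$ if and only if
$e(T)\ge(\ell-1)n-w$.

Let $T[f_1,\dots,f_\ell]$ be the symmetric multilinear operator with
$T[f,\dots,f]=T[f]$. The \emph{symbol} of $T$ is the polynomial in
$\xi_1,\dots,\xi_\ell\in\R^N$ given by
\[
\hat T(\xi_1,\dots,\xi_\ell)
=T\bigl[(1+\xi_1\cdot x)^n,\dots,(1+\xi_\ell\cdot x)^n\bigr]\Big|_{x=0}.
\]
This is the symbolic method of classical invariant theory \cite{O}. One
recovers $T$ from $\hat T$ by the linear substitution
\begin{equation}\label{eq:umbral}
\xi_1^{J_1}\cdots\xi_\ell^{J_\ell}\longmapsto
\prod_{i=1}^\ell\frac{(n-|J_i|)!}{n!}\,u_{J_i}.
\end{equation}
Thus $T\mapsto\hat T$ is a bijection from $\cA_{\ell,w}$ onto the symmetric
homogeneous polynomials of degree $w$ that have degree at most $n$ in each
$\xi_i$. The order of $T$ is the degree of $\hat T$ in $\xi_1$, and we call
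this number the order of $\hat T$ as well.

Let $\Sigma$ be the set of $\ell$-tuples of points of $\R^N$ that lie on a
common affine hyperplane.

\begin{theorem}\label{thm:symbol}
An operator $T\in\cA_{\ell,w}$ has excess at least $e$ if and only if
$\hat T$ vanishes to order at least $e$ at every point of $\Sigma$.
\end{theorem}

\begin{proof}
For $f_i=(1+\xi_i\cdot x)^n$, differentiation gives
\[
T[f_1,\dots,f_\ell](x)=\prod_i(1+\xi_i\cdot x)^n\;
\hat T\Bigl(\frac{\xi_1}{1+\xi_1\cdot x},\dots,
\frac{\xi_\ell}{1+\xi_\ell\cdot x}\Bigr).
\]
Fix $v\ne0$ and let $H_v=\{\eta\mid\eta\cdot v=1\}$. Take $x=v/\epsilon$
and $\xi_i=\eta_i/c_i$, with $\eta_i\in H_v$ and $c_i\neq0$. The right-hand
side becomes
\[
\epsilon^{\,w-\ell n}\prod_i\Bigl(\frac{1+c_i\epsilon}{c_i}\Bigr)^{n}\;
\hat T\Bigl(\frac{\eta_1}{1+c_1\epsilon},\dots,
\frac{\eta_\ell}{1+c_\ell\epsilon}\Bigr).
\]
The powers $(1+\xi\cdot x)^n$ with $\xi\cdot v\neq0$ span $\cP_n$. Hence
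all the polynomials $T[f]$, $f\in\cP_n$, have degree at most $\ell n-w-e$
on the line $\R v$ if and only if the last factor is $O(\epsilon^e)$ for
all $\eta_i$ and $c_i$. Now $(\eta,t)\mapsto\eta/(1+t)$ is a system of
coordinates on $\R^N$ near $H_v$. The condition therefore says that
$\hat T$ vanishes to order at least $e$ along $(H_v)^\ell$. The union of
these sets over $v\ne0$ is dense in $\Sigma$, and the result follows.
\end{proof}

Both the order and the excess can thus be read from the symbol, without
reference to $n$.

\section{Autonomous operators in one variable}

Let $N=1$. Then $\Sigma$ is the line $\xi_1=\dots=\xi_\ell$, and by
homogeneity $e(T)$ is the multiplicity of $\hat T$ at $(1,\dots,1)$. The
\emph{initial form} of $T\neq0$ is the homogeneous part of lowest degree of
$\hat T(1+y_1,\dots,1+y_\ell)$. It has degree $e(T)$.

Let $\cS_\ell$ be the algebra of symmetric polynomials in $\ell$ variables
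that are unchanged when a common constant is added to all the variables.
These are the classical semi-invariants. They are the polynomials in
$\sum_i(\xi_i-\bar\xi)^j$, $2\le j\le\ell$, where $\bar\xi$ is the mean.
Fix a homogeneous basis $\cB_\ell$ of $\cS_\ell$ such that, for each $r$,
its members of order at most $r$ span all the elements of order at most
$r$. Row reduction in each degree produces such a basis, and it does not
depend on $n$.

For $S\in\cB_\ell$ of degree $e$, and for $w\ge e$, put
\[
r(S,w)=\max\Bigl(\operatorname{order}S,\
\Bigl\lceil\frac{w+e}{\ell}\Bigr\rceil\Bigr).
\]
If $r(S,w)\le n$, let $Q_{S,w}$ be the operator whose symbol is the
coefficient of $s^{w-e}$ in
\begin{equation}\label{eq:gen}
\prod_{i=1}^\ell(1+s\xi_i)^{r(S,w)}\;
S\Bigl(\frac{\xi_1}{1+s\xi_1},\dots,\frac{\xi_\ell}{1+s\xi_\ell}\Bigr).
\end{equation}

\begin{theorem}\label{thm:basis}
The operator $Q_{S,w}$ belongs to $\cA_{\ell,w}$, has order $r(S,w)$, and
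has deficiency
\[
m=w-(\ell-1)n+\deg S.
\]
For all $r\le n$ and $e\ge0$, the $Q_{S,w}$ with $r(S,w)\le r$ and
$e\le\deg S\le w$ form a basis of the space of operators in $\cA_{\ell,w}$
of order at most $r$ and excess at least $e$.
\end{theorem}

\begin{proof}
Write $r=r(S,w)$ and $e=\deg S$. Expression \eqref{eq:gen} is a combination
of products $\prod_i\xi_i^{j_i}(1+s\xi_i)^{r-j_i}$ with $\sum j_i=e$ and
$j_i\le r$. So $Q_{S,w}$ lies in $\cA_{\ell,w}$ and has order at most $r$.
For $\xi_i=1+y_i$ we have
\[
\frac{\xi_i}{1+s\xi_i}=\frac1{1+s}+\frac{y_i}{(1+s)^2}+O(y_i^2).
\]
Since $S$ is translation invariant, \eqref{eq:gen} equals
$(1+s)^{\ell r-2e}S(y)$ plus terms of higher degree in $y$. The initial
form of $Q_{S,w}$ is therefore $\binom{\ell r-2e}{w-e}S$, where the
coefficient is non-zero because $0\le w-e\le\ell r-2e$. With
Theorem~\ref{thm:symbol} this gives the deficiency. It also shows that the
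$Q_{S,w}$ are linearly independent.

Now let $T\ne0$ be any element of $\cA_{\ell,w}$, of order at most $r$,
with excess $e$ and initial form $S_0$. Then $S_0$ is symmetric, has order
at most $r$, and has degree $e\le w$. The terms of degree $e-1$ in Euler's
identity $\sum_i(1+y_i)\partial_i\hat T=w\hat T$ give
$\sum_i\partial_iS_0=0$, so $S_0\in\cS_\ell$. Moreover
\[
(\xi_1\cdots\xi_\ell)^r\,\hat T(1/\xi_1,\dots,1/\xi_\ell)
\]
is a polynomial of degree $\ell r-w$ with multiplicity $e$ at
$(1,\dots,1)$, so $w+e\le\ell r$. It follows that $S_0$ is a combination of
elements $S\in\cB_\ell$ of degree $e$ with $r(S,w)\le r$. Subtracting the
corresponding combination of the $Q_{S,w}$ raises the excess of $T$, and
after finitely many steps we reach zero. This proves the assertion about
bases. Finally, if $Q_{S,w}$ had order less than $r(S,w)$, it would be a
combination of the other basis elements, which is impossible.
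\end{proof}

Let $p(\ell,r;w)$ be the number of partitions of $w$ into at most $\ell$
parts of size at most $r$. It is zero for $w<0$.

\begin{corollary}\label{cor:count}
For $r\le n$, the operators in $\cA_{\ell,w}$ of order at most $r$ and
excess at least $e$ form a space of dimension
\[
p(\ell,r;w)-p(\ell,r;e-1)
\]
if $0\le e\le\min(w,\ell r-w)$. For larger $e$ this space is zero.
\end{corollary}

\begin{proof}
Let $\nu(j)$ be the number of $S\in\cB_\ell$ of order at most $r$ and
degree at most $j$. By Theorem~\ref{thm:basis} the dimension is
$\nu(\min(w,\ell r-w))-\nu(e-1)$ in the stated range, and zero beyond it.
Taking $e=0$ and counting monomials gives
$\nu(\min(w,\ell r-w))=p(\ell,r;w)$ for every $w$. The case $w=e-1$ of this
identity evaluates $\nu(e-1)$.
\end{proof}

The identity for $\nu$ in this proof is the Cayley--Sylvester formula.

\begin{example}\label{ex:cubic}
For $\ell=2$ we have $\cB_2=\{(\xi_1-\xi_2)^{2j}\}$ and $w=n+k$. The
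operator $Q_{S,w}$ has order $\lceil(n+k)/2\rceil+j$ and deficiency $k+2j$.
This recovers the adapted basis of \cite[Theorem~2]{GKM}.

For $\ell=3$ put
\[
h=\sum_i(\xi_i-\bar\xi)^2,\qquad g=\prod_i(\xi_i-\bar\xi),\qquad
\Delta=\prod_{i<j}(\xi_i-\xi_j)^2=\tfrac12h^3-27g^2 .
\]
The products $h^ig^b\Delta^j$ with $b\in\{0,1\}$ form a basis of
$\cS_3=\R[h,g]$. They have degree $2i+3b+6j$ and order $2i+3b+4j$. Those of
equal degree have distinct orders, so we may take them as $\cB_3$. Formulas
\eqref{eq:umbral} and \eqref{eq:gen} then give the cubic operators in
closed form for every $n$.
\end{example}

\section{Autonomous operators in several variables}

For $N+1$ distinct indices, the \emph{bracket} $[i_0\dots i_N]$ is the
determinant with columns $(1,\xi_{i_0}),\dots,(1,\xi_{i_N})$. It is
homogeneous of degree $N$. We write $\mathbb S_\lambda$ for the Schur
functor of a partition $\lambda$, and $c_\lambda(\ell,r)$ for the
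multiplicity of $\mathbb S_\lambda\R^{N+1}$ in $\Sym^\ell\Sym^r\R^{N+1}$.

We shall use the following result of De Concini, Eisenbud and Procesi
\cite{DEP}. Decompose the ring of polynomials in the entries of an
$(N+1)\times\ell$ matrix as
$\bigoplus_\lambda\mathbb S_\lambda\R^{N+1}\otimes\mathbb S_\lambda\R^\ell$,
and let $I$ be the ideal generated by the minors of size $N+1$. Then the
polynomials vanishing to order at least $e$ at all matrices of rank at most
$N$ form the ideal $I^e$, and $I^e$ is the sum of the terms with
$\lambda_{N+1}\ge e$. For $\ell\le N$ this holds trivially, with $I=0$. It
is enough to test the vanishing at real matrices, as these are Zariski
dense among the complex matrices of rank at most $N$.

\begin{theorem}\label{thm:multi}
Let $r\le n$ and $e\ge0$. The operators in $\cA_{\ell,w}$ of order at most
$r$ and excess at least $e$ are spanned by the images under
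\eqref{eq:umbral} of the products
\[
b_1\cdots b_e\,\xi_1^{J_1}\cdots\xi_\ell^{J_\ell},\qquad
Ne+\sum_i|J_i|=w,
\]
where $b_1,\dots,b_e$ are brackets and each index $i$ occurs in at most
$r-|J_i|$ of them. The dimension of this space is
\[
\sum_{\lambda_{N+1}\ge e}c_\lambda(\ell,r)
\sum_{\substack{\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_N\ge\lambda_{N+1}\\
|\mu|=w}}\dim\mathbb S_\mu\R^N .
\]
\end{theorem}

\begin{proof}
Homogenize a symbol of order at most $r$ to degree $r$ in each $\xi_i$,
using new variables $\xi_{i0}$. This identifies such symbols with the
polynomials in the matrix with columns $(\xi_{i0},\xi_i)$ that are
symmetric in the columns and of degree $r$ in each, that is, with
$\Sym^\ell\Sym^r\R^{N+1}$. The columns $(1,\xi_i)$ have rank at most $N$
exactly on $\Sigma$, and rescaling them gives a dense set of matrices of
rank at most $N$. By Theorem~\ref{thm:symbol}, the excess is at least $e$
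if and only if the homogenized symbol lies in $I^e$.

The ideal $I^e$ is spanned by the products of $e$ minors and a monomial.
Selecting those of the required degrees, symmetrizing, and putting
$\xi_{i0}=1$ gives the spanning set. The intersection of $I^e$ with
$\Sym^\ell\Sym^r\R^{N+1}$ is the sum of the isotypic components with
$\lambda_{N+1}\ge e$. Under $GL_N$, the module $\mathbb S_\lambda\R^{N+1}$
is the sum of the $\mathbb S_\mu\R^N$ with $\mu$ interlacing $\lambda$,
each taken once. The summand $\mu$ has degree $|\mu|$ in
$\xi_1,\dots,\xi_\ell$, which gives the dimension.
\end{proof}

\begin{example}
If $\ell\le N$ there are no brackets, and no cancellation can occur. In
particular, a quadratic autonomous operator of order at most $n$ in two or
more variables preserves $\cP_n$ only if each of its monomials does. For
$N=2$ and $\ell=3$, the symbol $[123]^{2j}$ gives an operator of order $2j$
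preserving $\cP_{3j}$. For $j=1$ it is a multiple of
\[
3u\,(u_{xx}u_{yy}-u_{xy}^2)-2\,(u_x^2u_{yy}-2u_xu_yu_{xy}+u_y^2u_{xx}),
\]
the Hessian of a plane cubic.
\end{example}

\section{Operators preserving a general subspace}

From now on $N=1$ and $D=d/dx$. Let $\cM$ be the field of quotients of real
analytic functions on an open interval $\Omega$. All function spaces are
finite-dimensional real subspaces of $\cM$. We say that $W$ is
\emph{equivalent to $\cP_n$} if $W=\mu\langle1,z,\dots,z^n\rangle$ with
$\mu,z\in\cM$, $\mu\ne0$ and $z$ non-constant. By analyticity it suffices
to check this on a subinterval. The change of variables $u=\mu(x)v(z(x))$
preserves the order and the degree of an operator.

Let $\cT^r_\ell(W,U)$ be the real vector space of homogeneous polynomials
of degree $\ell$ in $u_0,\dots,u_r$, with coefficients in $\cM$, that map
$W$ into $U$. Thus $\cT^r_0(W,U)=U$. Put $\cT^r_\ell(W)=\cT^r_\ell(W,W)$.

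If $r<\dim W$ and $\{f_i\}$ is a basis of $W$, the coefficients of such an
operator are obtained from the functions $T[f_{i_1},\dots,f_{i_\ell}]\in U$
by applying the inverse Wronskian matrix of the basis in each argument.
Hence the coefficients automatically lie in $\cM$. They are analytic at any
point where $W$ and $U$ are analytic and the Wronskian of $W$ is non-zero.

We write $AB$ for the span of the products of elements of $A$ and $B$. The
next statement is a case of the linear Cauchy--Davenport and Vosper
theorems, for which see \cite{BSZ,BCZ}. We include a proof for our field.

\begin{proposition}\label{prop:vosper}
Let $\dim A=\alpha+1$ and $\dim B=\beta+1$, with $\alpha,\beta\ge0$. Then
$\dim AB\ge\alpha+\beta+1$. If equality holds and $\alpha,\beta\ge1$, then
$AB$ is equivalent to $\cP_{\alpha+\beta}$.
\end{proposition}

\begin{proof}
The dimension of a space is the number of orders of vanishing of its
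non-zero elements at a fixed point. Orders add under multiplication, and
the inequality follows.

Suppose that equality holds. If $A'\subset A$ is the hyperplane of elements
whose order is not minimal, then $A'B\ne AB$, so equality holds for $A'B$.
Descending to a two-dimensional subspace of $A$, we find a non-constant $z$
with $\dim(B+zB)=\beta+2$. There is then a linear functional $\varphi$ on
$\cM$ such that, for $b\in B$, we have $zb\in B$ if and only if
$\varphi(b)=0$. The $\beta$ equations $\varphi(z^jb)=0$, $0\le j<\beta$,
have a non-zero solution $b\in B$, and so
$B=b\langle1,z,\dots,z^\beta\rangle$. Now
$AB=b\,(A+zA)\langle1,\dots,z^{\beta-1}\rangle$, and the inequality gives
$\dim(A+zA)=\alpha+2$. The same argument shows that $A$ is a multiple of
$\langle1,z,\dots,z^\alpha\rangle$.
\end{proof}

\begin{proposition}\label{prop:bound}
Let $a\ge1$ and $r,\ell,d\ge0$. If $\dim W=r+a+1$ and $\dim U=\ell a+d$,
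then
\[
\dim\cT^r_\ell(W,U)\le\binom{r+\ell}{\ell}\,d .
\]
If equality holds, with $\ell,d\ge1$ and $\ell+d\ge3$, then $U$ is
equivalent to $\cP_{\ell a+d-1}$.
\end{proposition}

\begin{proof}
We use induction on $r+\ell$. The case $\ell=0$ is clear. If $r=0$, the
operators are $\mu u^\ell$, where $\mu$ ranges over a space $M$ with
$MW^\ell\subset U$. Proposition~\ref{prop:vosper} gives $\dim M\le d$. In
the stated case of equality we have $U=(MW^{\ell-1})W$, where the factors
have dimensions $d+(\ell-1)a\ge2$ and $a+1\ge2$. The second part of
Proposition~\ref{prop:vosper} then applies.

Let $r,\ell\ge1$. Choose a point $x_0$ at which $W$ and $U$ are analytic
and have non-zero Wronskians. Choose $g\in W$, $g\ne0$, vanishing to order
$r+a$ at $x_0$. Let $U'\subset U$ consist of the elements vanishing to
order at least $a$ at $x_0$, so that $\dim U'=(\ell-1)a+d$. The functions
$g,g',\dots,g^{(r)}$ vanish to order at least $a$ at $x_0$, and the
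coefficients of our operators are analytic there. Hence
\[
T\longmapsto\sum_{j=0}^r g^{(j)}\frac{\partial T}{\partial u_j}
=\ell\,T[g,u,\dots,u]
\]
is a linear map from $\cT^r_\ell(W,U)$ to $\cT^r_{\ell-1}(W,U')$.

In terms of $v=u/g$ this map is $\partial/\partial v_0$. Its kernel
therefore consists of operators of order at most $r-1$ applied to $(u/g)'$.
It is isomorphic to $\cT^{r-1}_\ell(W',U)$, where
$W'=\{(f/g)'\mid f\in W\}$ has dimension $r+a$. By induction,
\[
\dim\cT^r_\ell(W,U)\le\binom{r+\ell-1}{\ell}d+\binom{r+\ell-1}{\ell-1}d
=\binom{r+\ell}{\ell}d .
\]
Equality here forces equality for $\cT^{r-1}_\ell(W',U)$, in which $U$,
$\ell$ and $d$ are unchanged. This completes the induction.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $\dim W=n+1$, $1\le r<n$ and $\ell\ge1$. If $\ell(n-r)>n$, then
$\cT^r_\ell(W)=0$. Otherwise
\[
\dim\cT^r_\ell(W)\le\binom{r+\ell}{\ell}\bigl(n+1-\ell(n-r)\bigr),
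\]
with equality if and only if $W$ is equivalent to $\cP_n$.
\end{theorem}

\begin{proof}
Put $a=n-r$ and $d=n+1-\ell a$. If $d\le0$, apply
Proposition~\ref{prop:bound} to a space $U\supset W$ of dimension $\ell a$.
If $d\ge1$, apply it to $U=W$. Here $\ell+d\ge3$, since $d=r+1$ when
$\ell=1$.

It remains to see that $\cP_n$ attains the bound. The maximal deficiency
operators of \cite[Section~2]{GKM},
\[
K_{rj}=\sum_{i=0}^{r-j}(-1)^i\binom{n-i-j}{n-r}\frac{x^i}{i!}\,u_{i+j},
\qquad 0\le j\le r,
\]
map $\cP_n$ into $\cP_{n-r}$. They are related to $u_0,\dots,u_r$ by an
invertible triangular matrix. So the products
$x^iK_{rj_1}\cdots K_{rj_\ell}$, with $0\le i<d$ and
$j_1\le\dots\le j_\ell$, are independent elements of $\cT^r_\ell(\cP_n)$.
\end{proof}

For $\ell=1$ the theorem says that the value $(r+1)^2$, found in
\cite{GKM} for $\cP_n$, is the largest possible for $r<n$ and characterizes
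that space. We show next that nothing was lost by considering only
polynomial non-linearities.

\begin{corollary}\label{cor:poly}
Let $W$ be an $(n+1)$-dimensional space of analytic functions on $\Omega$,
and let $1\le r<n$. Let $T=F(x,u_0,\dots,u_r)$ preserve $W$, with $F$
smooth on $\Omega\times\R^{r+1}$. Then $F$ is a polynomial in the $u_j$ of
degree at most $n/(n-r)$, and its homogeneous components preserve $W$.
\end{corollary}

\begin{proof}
For $f_0\in W$, the operator
$f\mapsto\partial_s^\ell\,T[f_0+sf]\big|_{s=0}$ preserves $W$, so it
belongs to $\cT^r_\ell(W)$. It vanishes if $\ell(n-r)>n$. Its coefficients
are, up to positive constants, the partial derivatives of $F$ of order
$\ell$ in the $u_j$, evaluated along the jet of $f_0$. These jets fill a
dense subset of $\Omega\times\R^{r+1}$, which proves the first claim.
Taking $f_0=0$ proves the second.
\end{proof}

This contains the bound $2r+1$ of \cite{Sv1}. It also shows, for every $r$,
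that a non-linear operator attaining that bound is quadratic.

\section{Subspaces of maximal dimension}

We now study the extremal case of Theorem~\ref{thm:bound}. Throughout this
section
\begin{equation}\label{eq:extremal}
\ell\ge2,\qquad a\ge1,\qquad n=\ell a,\qquad r=n-a .
\end{equation}
We call $W$ \emph{algebraic} if all quotients $f/g$ of its non-zero
elements are algebraic over $\R(z)$, where $z$ is one non-constant such
quotient. This means that a basis of $W$ parametrizes an arc of an
algebraic curve in projective space. The \emph{total order} of an operator
with variable coefficients is the largest total order of its monomials. It
is unaffected by changes of variables $u=\mu v(z)$.

Let $V$ be a copy of $\cP_n$ in an auxiliary variable $y$, and put
$\partial=d/dy$. Let $\cH$ be the space of symmetric $\ell$-linear maps
$V^\ell\to V$. The Lie algebra $\End V$ acts on $\cH$ by
\[
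(X\cdot B)(p_1,\dots,p_\ell)=X\,B(p_1,\dots,p_\ell)
-\sum_iB(p_1,\dots,Xp_i,\dots,p_\ell).
\]
The notation $\partial^q\cdot B$ always refers to the action of the single
endomorphism $\partial^q$. We say that a linear or multilinear map has
\emph{depth} $j$ if it lowers the total degree of monomials by $j$. This
grades $\End V$ and $\cH$, and depths add under the action. If
$\partial\cdot B=0$, then $B$ commutes with translations. It is then an
autonomous operator preserving $V$, determined by its value at $y=0$, and
its depth is its total order.

The following proposition says that no higher power of $\partial$ is a
derivation of an extremal operator.

\begin{proposition}\label{prop:key}
Let $B\in\cA_{\ell,w}$ be non-zero, of order at most $r$, and suppose that
it preserves $V$. Then $\partial^q\cdot B\ne0$ for $2\le q\le n$.
\end{proposition}

\begin{proof}
Since $B$ is autonomous,
\[
B\bigl((y+y_1)^n,\dots,(y+y_\ell)^n\bigr)=K(y+y_1,\dots,y+y_\ell),
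\]
where $K$ is a non-zero symmetric homogeneous polynomial of degree at most
$n$ in each variable. Since $B$ has order at most $n-a$, we have
$K=c\,(y_1\cdots y_\ell)^a$, where $c$ has degree at most $r$ in each
variable. The left-hand side has degree at most $n=\ell a$ in $y$, so $c$
is translation invariant. Suppose that $\partial^q\cdot B=0$. With
$\partial_i=\partial/\partial y_i$, this gives
\begin{equation}\label{eq:K}
(\partial_1^q+\dots+\partial_\ell^q)K=(\partial_1+\dots+\partial_\ell)^qK .
\end{equation}

\emph{Case $q\le2a$.} The leading coefficient of $K$ with respect to
$y_\ell$ satisfies \eqref{eq:K} in $\ell-1$ variables. The leading
coefficient of $c$ is again symmetric, homogeneous and translation
invariant. Descending to two variables, we obtain an even $\sigma\ge0$ with
\begin{equation}\label{eq:two}
(\partial_1^q+\partial_2^q)\bigl[(y_1-y_2)^\sigma(y_1y_2)^a\bigr]
=(y_1-y_2)^\sigma(\partial_1+\partial_2)^q(y_1y_2)^a .
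\end{equation}
If $\sigma=0$, evaluation at $(1,1)$ gives $2\binom aq=\binom{2a}q$. This
is false for $2\le q\le2a$, since the sum
$\binom{2a}q=\sum_i\binom ai\binom a{q-i}$ has a positive term with
$0<i<q$.

Let $\sigma>0$. As $q\le2a$, the right-hand side of \eqref{eq:two} is
non-zero and vanishes to order exactly $\sigma$ on $y_1=y_2$. If
$q>a+\sigma$, the left-hand side is zero. If $\sigma\le q\le a+\sigma$, its
value at $(1,1)$ is $2\,q!\binom a{q-\sigma}\ne0$. If $q<\sigma$, it equals
\[
\sum_{i=0}^q\binom qi\frac{\sigma!}{(\sigma-q+i)!}\,(y_1-y_2)^{\sigma-q+i}
\bigl(\partial_1^i+(-1)^{q-i}\partial_2^i\bigr)(y_1y_2)^a .
\]
This vanishes on $y_1=y_2$ to order exactly $\sigma-q$ for even $q$, and
$\sigma-q+1$ for odd $q$. Both numbers are less than $\sigma$. In every
instance we have a contradiction.

\emph{Case $q>2a$.} Each term on the left of \eqref{eq:K} is divisible by
$y_1^a$ or by $y_2^a$. The right-hand side is $cG$, where $G$ is $q!$ times
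the coefficient of $t^q$ in $\prod_i(y_i+t)^a$. As $2a<q\le\ell a$, the
restriction of $G$ to $y_1=y_2=0$ is non-zero. Write
$c=(y_1-y_2)^\sigma c_1$, with $c_1$ not divisible by $y_1-y_2$. By
symmetry $\sigma$ is even, and by translation invariance the restriction of
$c_1$ to $y_1=y_2=0$ is non-zero. The terms of $cG$ of lowest degree in
$y_1,y_2$ now show that $(y_1-y_2)^\sigma$ lies in the ideal
$(y_1^a,y_2^a)$. It contains the monomial $(y_1y_2)^{\sigma/2}$, so
$\sigma\ge2a$. By symmetry $\prod_{i>1}(y_1-y_i)^{2a}$ divides $c$. Thus
$c$ has degree at least $2a(\ell-1)=2r$ in $y_1$, a contradiction.
\end{proof}

We now bring an operator $T\in\cT^r_\ell(W)$, $T\ne0$, with $\dim W=n+1$,
into this setting. The Taylor map
\[
\Phi f=\sum_{j=0}^nf^{(j)}(x)\,\frac{y^j}{j!},\qquad f\in W,
\]
extends to an $\cM$-linear isomorphism $\cM\otimes_\R W\to\cM\otimes_\R V$.
Let $\tau:W^\ell\to W$ be the real multilinear map induced by $T$, extend
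it $\cM$-multilinearly, and define $B\in\cM\otimes\cH$ by
\[
B(p_1,\dots,p_\ell)=\Phi\,\tau(\Phi^{-1}p_1,\dots,\Phi^{-1}p_\ell).
\]
Let $\delta$ be any $\R$-linear derivation of the field $\cM$, with no
continuity assumed. Let it act on components relative to real bases of $W$
and $V$, and put $X_\delta=(\delta\Phi)\Phi^{-1}$. The components of $\tau$
are real constants, so the Leibniz rule gives
\begin{equation}\label{eq:flat}
\delta B=X_\delta\cdot B .
\end{equation}
For $\delta=D$ we have $D(\Phi f)=\partial\Phi f+f^{(n+1)}y^n/n!$, and
hence
\begin{equation}\label{eq:XD}
X_D=\partial+(\text{terms of depth}\le0).
\end{equation}
Let $B_0$ be the non-zero component of $B$ of greatest depth, and let $w$
be its depth.

\begin{proposition}\label{prop:top}
We have $\partial\cdot B_0=0$, and $w$ is the total order of $T$. For $x$
outside a discrete set, $B_0(x)$ satisfies the hypotheses of
Proposition~\ref{prop:key}.
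\end{proposition}

\begin{proof}
The component of depth $w+1$ of \eqref{eq:flat}, for $\delta=D$, is
$\partial\cdot B_0=0$. So $B_0(x)$ is an autonomous operator preserving
$V$, and it is determined by its value at $y=0$. The value of
$B(p_1,\dots,p_\ell)$ at $y=0$ is the multilinear form of $T$ evaluated on
the jets of the $p_i$ at $y=0$. Indeed, this holds for $p_i=\Phi f_i$, and
both sides are $\cM$-multilinear. Hence $T$ has no terms of total order
greater than $w$, and $B_0(x)$ is the part of $T$ of total order $w$, with
its coefficients frozen at $x$.
\end{proof}

\begin{theorem}\label{thm:alg}
Assume \eqref{eq:extremal}. If $\dim W=n+1$ and $\cT^r_\ell(W)\ne0$, then
$W$ is algebraic.
\end{theorem}

\begin{proof}
Let $q$ be the greatest depth that occurs in any $X_\delta$, so that
$1\le q\le n$. Choose $\delta$ such that $X_\delta$ has a component
$Y\neq0$ of depth $q$. The commutator $[D,\delta]$ is again a derivation of
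$\cM$, and
\[
X_{[D,\delta]}=DX_\delta-\delta X_D+[X_\delta,X_D].
\]
By the choice of $q$, the component of depth $q+1$ vanishes. By
\eqref{eq:XD} this component is $[Y,\partial]$. An endomorphism commuting
with $\partial$ is a polynomial in $\partial$, so $Y=\phi\,\partial^q$ with
$0\ne\phi\in\cM$. The component of depth $w+q$ of \eqref{eq:flat} now gives
$\partial^q\cdot B_0=0$. Propositions \ref{prop:key} and \ref{prop:top}
force $q=1$.

Thus every $X_\delta$ has only components of depth at most one. Evaluating
$\delta(\Phi f)=X_\delta\Phi f$ at $y=0$, we find $\alpha,\beta\in\cM$,
depending only on $\delta$, with $\delta f=\alpha f+\beta f'$ for all
$f\in W$. Hence
\begin{equation}\label{eq:ratio}
\delta(f/g)=\beta\,(f/g)',\qquad f,g\in W,\quad g\ne0 .
\end{equation}
Fix a non-constant quotient $z$, and suppose that another quotient $\zeta$
is transcendental over $\R(z)$. In characteristic zero, the derivation
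$\partial/\partial\zeta$ of $\R(z,\zeta)$ extends to a derivation $\delta$
of $\cM$. Since $\delta z=0$, \eqref{eq:ratio} gives $\beta=0$. It then
gives $\delta\zeta=0$, whereas $\delta\zeta=1$.
\end{proof}

When the total order is as small as possible, the pair $(W,T)$ can be
identified. Recall that $SL_2(\R)$ acts on $V$ by
\begin{equation}\label{eq:sl2}
p(y)\longmapsto(\gamma_3y+\gamma_4)^n\,
p\Bigl(\frac{\gamma_1y+\gamma_2}{\gamma_3y+\gamma_4}\Bigr),
\end{equation}
with generators $E=ny-y^2\partial$, $H=2y\partial-n$ and $\partial$. An
operator on $\cP_n$ that commutes with this action is called a
\emph{covariant}.

\begin{theorem}\label{thm:rigid}
Assume \eqref{eq:extremal}, and let $\dim W=n+1$. Every non-zero
$T\in\cT^r_\ell(W)$ has total order $w\ge\ell r/2$. If $w=\ell r/2$, then
$W$ is equivalent to $\cP_n$, and the corresponding change of variables
turns $T$ into a covariant with constant coefficients.
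\end{theorem}

\begin{proof}
In a finite-dimensional $\mathfrak{sl}_2$-module, the lowering operator
$\partial$ is injective on positive weights, and its image is complementary
to the kernel of $E$. The elements of $\cH$ of depth $j$ have $H$-weight
$(\ell-1)n-2j=\ell r-2j$. So $\partial\cdot B_0=0$ implies $w\ge\ell r/2$.
Suppose that equality holds. Then $B_0$ takes values in the
$SL_2$-invariants of $\cH$.

We first bring $X_D$ to the normal form of Drinfeld and Sokolov \cite{DS}.
Let $j\ge0$, and let $Z\in\cM\otimes\End V$ have depth $-j-1$. Replacing
$\Phi$ by $(1+Z)\Phi$ adds $[Z,\partial]$ to the component of $X_D$ of
depth $-j$, and leaves the components of greater depth unchanged. It also
preserves $B_0$, equation \eqref{eq:flat}, and the identity
$(\Phi f)|_{y=0}=f$. The endomorphisms commuting with $E$ are the
polynomials in $E$, so in depth $-j$ the multiples of $E^j$ are
complementary to the elements $[Z,\partial]$. Taking $j=0,1,\dots,n$ in
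turn, we may assume that
\[
X_D=\partial+\sum_{j=0}^n\theta_jE^j,\qquad\theta_j\in\cM .
\]

Write $B=\sum_{i\ge0}B_i$, where $B_i$ has depth $w-i$ and weight $2i$, and
put $\theta_j=0$ for $j>n$. Equation \eqref{eq:flat} for $\delta=D$ reads
\begin{equation}\label{eq:rec}
\partial\cdot B_{i+1}=DB_i-\sum_{j=0}^i\theta_j\,E^j\cdot B_{i-j},
\qquad i\ge0,
\end{equation}
where the identity $E^0$ acts as the scalar $1-\ell$. For $i=0$ the
right-hand side is killed by $E$. Hence both sides vanish and $B_1=0$. If
$B_1=\dots=B_i=0$ with $i\ge1$, the right-hand side is
$-\theta_iE^i\cdot B_0$, which is again killed by $E$. By induction,
$B_i=0$ and $\theta_iE^i\cdot B_0=0$ for all $i\ge1$.

Now $E$ is conjugate to $-\partial$ under $SL_2(\R)$, which fixes $B_0$. By
Proposition~\ref{prop:key}, $E^i\cdot B_0\ne0$ for $2\le i\le n$. Therefore
$X_D=\partial+\theta_0+\theta_1E$. Integrating on an interval where $\Phi$
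is analytic and invertible, we obtain
$\Phi(x)=\mu(x)\gamma(x)\Phi(x_0)$, with $\mu$ a scalar function and
$\gamma(x)\in SL_2(\R)$. Setting $y=0$ in \eqref{eq:sl2} shows that $W$ is
spanned by the functions $\mu\gamma_2^j\gamma_4^{n-j}$, $0\le j\le n$. So
$W$ is equivalent to $\cP_n$.

After the change of variables we have $W=\cP_n$, and the Taylor map itself
satisfies $X_D=\partial$. The argument from \eqref{eq:rec} then gives
$B=B_0$ and $DB_0=0$, which is the last assertion.
\end{proof}

\section{Consequences for non-linear evolution equations}

If $T$ preserves $W=\langle f_0,\dots,f_n\rangle$, the equation $u_t=T[u]$
has separable solutions $u=\sum_i\varphi_i(t)f_i(x)$ with arbitrary initial
values $\varphi_i(0)$. We collect what our results say when the number of
terms is as large as possible.

\begin{corollary}\label{cor:max}
Let $r\ge1$, and let $T=F(x,u_0,\dots,u_r)$ be smooth and not affine in the
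$u_j$. Suppose that $T$ preserves a space $W$ of analytic functions of
dimension $2r+1$.
\begin{enumerate}
\item $T$ is quadratic and $W$ is algebraic.
\item If $W$ is the solution space of a linear equation with constant
coefficients, then either $W=\ee^{\lambda x}\cP_{2r}$, or the
complexification of $W$ is spanned by exponentials
$\ee^{(\lambda+j_i\omega)x}$ with integers $j_i$.
\item If $r$ is even and the quadratic part of $T$ has total order at most
$r+1$, then a change of variables turns $W$ into $\cP_{2r}$ and the
quadratic part into a constant multiple of
\begin{equation}\label{eq:transv}
\sum_{j=0}^r(-1)^j\binom rj(2r-j)!\,(r+j)!\;u_ju_{r-j}.
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Corollary~\ref{cor:poly} and Theorem~\ref{thm:alg}
with $\ell=2$. Part (2) follows from (1), because $x$ and $\ee^{\omega x}$
are algebraically independent for $\omega\ne0$, and so are $\ee^{\omega x}$
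and $\ee^{\omega'x}$ when $\omega'/\omega\notin\mathbb Q$.

For (3), apply Proposition~\ref{prop:top} to the quadratic part. The
operator $B_0(x)$ preserves $\cP_{2r}$, so its excess is at least $2r-w$.
By Corollary~\ref{cor:count} the excess equals $2r-w$, and by
Example~\ref{ex:cubic} it is even. As $r\le w\le r+1$, we get $w=r$, and
Theorem~\ref{thm:rigid} applies. The resulting covariant has total order
$r$ and excess $r$, so its symbol is a multiple of $(\xi_1-\xi_2)^r$. Now
\eqref{eq:umbral} gives \eqref{eq:transv}.
\end{proof}

For $r=2$, part (3) covers every quasilinear equation of second order,
whatever its coefficients. If such an equation is non-linear and has a
five-dimensional invariant subspace, its quadratic part is equivalent to
the operator $uu_{xx}-\frac34u_x^2$ of Galaktionov \cite{Ga}. For $r=4$,
\eqref{eq:transv} is the thin film operator of \cite[Example~4]{GKM}.

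\begin{example}
Theorem~\ref{thm:alg} fails in every non-extremal case. If $1\le r<n$ and
$\ell(n-r)<n$, the operator $(u_r-u_{r-1})^\ell$ maps
$W=\cP_{n-1}\oplus\R\,\ee^x$ into $\cP_{\ell(n-r)}\subset W$, and $W$ is
not algebraic. Hence, for $r\ge2$, the largest dimension of a non-algebraic
invariant subspace of a non-linear operator of order $r$ is exactly $2r$.
\end{example}

\begin{example}
Theorem~\ref{thm:alg} depends on the symmetry of the multilinear form. Let
$\alpha/\beta$ be irrational, and let $W$ be spanned by the exponentials
with exponents $0,\pm\alpha,\pm\beta,\pm(\alpha+\beta)$, the weights of the
seven-dimensional representation of $G_2$. The skew bilinear operator
\[
(\ee^{\lambda x},\ee^{\mu x})\longmapsto
(\lambda-\mu)(\lambda^2-\lambda\mu+\mu^2-\alpha^2-\alpha\beta-\beta^2)\,
\ee^{(\lambda+\mu)x}
\]
has order three. Its coefficient vanishes whenever $\lambda$ and $\mu$ are
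exponents of $W$ and $\lambda+\mu$ is not. It therefore maps $W\times W$
into $W$, although $W$ has dimension seven and is not algebraic.
\end{example}

\begin{example}
An extremal space need not be equivalent to $\cP_n$. For $r\ge2$ let
$\Lambda=\{-1,0,\dots,2r-2,2r\}$ and
$W=\langle\ee^{\lambda x}\mid\lambda\in\Lambda\rangle$, so that
$\dim W=2r+1$. The operator
\[
T[u]=(v+v_x)\bigl((2r^2-1)v-(2r+1)v_x\bigr),\qquad
v=\prod_{\lambda\in\Lambda,\ \lambda>r}(D-\lambda)\,u,
\]
has order $r$. For $u\in W$, the function $v$ involves only the exponents
$-1,\dots,r$. The exponent $-2$ is absent from $T[u]$, because the first
factor kills $\ee^{-x}$. The exponent $2r-1$ comes with the factor
$r(-r-1)+(r+1)r=0$. So $T$ preserves $W$. But $\dim W^2=4r+2$, whereas a
space equivalent to $\cP_{2r}$ would give $4r+1$. The case $r=2$ belongs to
the class of operators treated in \cite{Sv2}.
\end{example}

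The algebraic curve in the last example is rational, as are all those in
Corollary~\ref{cor:max}(2) and (3). We do not know whether a curve of
positive genus can occur in Theorem~\ref{thm:alg}.

\section*{Appendix A}

By Theorem~\ref{thm:bound}, a cubic operator of order four preserves no
space of dimension greater than seven. By Theorem~\ref{thm:basis}, the
autonomous homogeneous cubic operators of order at most four that preserve
$\cP_6$ are spanned by the $Q_{S,w}$ with $S$ of order at most four and
$w+\deg S=12$. They are listed below, up to constant factors, in the
notation of Example~\ref{ex:cubic}. The last one is the covariant of
Theorem~\ref{thm:rigid}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|r|r|l}
$S$ & $w$ & $k$ & $Q_{S,w}$\\ \hline
$1$ & $12$ & $0$ & $u_4^3$\\
$h$ & $10$ & $-2$ & $u_4(4u_2u_4-3u_3^2)$\\
$g$ & $9$ & $-3$ & $10u_1u_4^2-18u_2u_3u_4+9u_3^3$\\
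$h^2$ & $8$ & $-4$ & $u_4(5u_0u_4-10u_1u_3+6u_2^2)$\\
$\Delta$ & $6$ & $-6$ &
$60u_0u_2u_4+60u_1u_2u_3-24u_2^3-45u_0u_3^2-50u_1^2u_4$
\end{tabular}
\end{center}

\end{document}
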